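\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{For almost all $v$, a $t$-design has at least $t-1$ intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

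\begin{abstract}
A $t$-design with $s$ intersection numbers satisfies $t \leq 2s$, and equality characterizes the tight designs. We show that the true bound is $t \leq s+1$ for almost all orders: for each $t$, the integers $v$ for which some $t$-design on $v$ points has fewer than $t-1$ intersection numbers form a set of density zero. Steiner systems show that $t-1$ is within one of the best possible. We also prove $t \leq (1+o(1))s$ for all strengths at once when $v$ avoids a set of density zero, and for every $v$ when $t$ is at least a fixed power of the block size $k$. Finally, for large $t$ and most $v$, the Fisher type lower bound is too small by a power of $v^t$ unless $|v-2k|<2t$. The proofs combine one divisibility condition with short Kloosterman sums, the distribution of $v$ and $k$ modulo primes, and an auxiliary polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

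A {\em $t$-$(v,k,\lambda)$ design} is a family of $k$-subsets of a $v$-set, called {\em blocks}, that covers each $t$-subset exactly $\lambda \geq 1$ times. Blocks may be repeated, and $b$ denotes their number. We call $t$ the {\em strength}, and we always assume
\[
	2 \leq t \leq k \leq v-t.
\]
The last inequality only excludes multiples of the family of all $k$-subsets. The {\em intersection numbers} of a design are the values of $|B \cap B'|$ for unequal blocks $B$ and $B'$. Throughout, $s$ is the number of these values.

In 1975, Ray-Chaudhuri and Wilson \cite{RW} proved the Fisher type bound $b \geq \binom{v}{\lfloor t/2 \rfloor}$, and showed that there are at most $\binom{v}{s}$ distinct blocks. By their work and that of Delsarte \cite{Delsarte}, every design satisfies
\begin{equation}\label{eq:classical}
	t \leq 2s,
\end{equation}
with equality exactly for the {\em tight} designs. The study of equality took almost fifty years. After contributions by Peterson, Bannai, Enomoto, Ito, Noda, Bremner, Dukes, Short-Gershman and Xiang \cite{Peterson,Bannai,EIN,Bremner,DS,Xiang8}, it was completed in 2023 by Xiang \cite{Xiang}: for $s \geq 2$, equality occurs only for the Witt $4$-$(23,7,1)$ design and its complement.

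The next case $t = 2s-1$ was studied in 1993 by Ionin and Shrikhande \cite{IS}. They conjectured that for $s \geq 3$ it gives only the Witt $5$-$(24,8,1)$ design and its complement. The known examples suggest much more. Apart from these four designs, we know of no design with $t \geq s+2$. Thus \eqref{eq:classical} appears to be off by a factor of two, while the classification of tight designs improves it by one.

In this paper, we remove the factor of two for almost all $v$, that is, for all $v$ outside a set of natural density zero.

\begin{theorem}[Main result]\label{thm:main}
\leavevmode
\begin{enumerate}
	\item\label{itm:fixed} Fix $t$. For almost all $v$, every $t$-design on $v$ points has $s \geq t-1$.
	\item\label{itm:uniform} Fix $\eps>0$. For almost all $v$, every design on $v$ points, of any strength $t$, has $s \geq (1-\eps)t-1$.
\end{enumerate}
\end{theorem}

No restriction is placed on $k$ or $\lambda$. The intersection numbers of a $t$-$(v,t+1,1)$ design are less than $t$, so it has $s \leq t$. By Keevash's theorem \cite{Keevash}, such designs exist for a set of $v$ of positive density. Hence $t-1$ in \ref{itm:fixed} cannot be replaced by $t+1$. Hadamard $2$-designs and $3$-designs have $s=t-1$, so the Hadamard conjecture would make \ref{itm:fixed} exactly sharp for $t=2,3$.

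Theorem \ref{thm:main} gives the conjecture of Ionin and Shrikhande for almost all $v$, for all $s$ simultaneously.

\begin{corollary}\label{cor:IS}
For almost all $v$, there is no design on $v$ points with $s \geq 3$ and $t \geq 2s-1$.
\end{corollary}

When the strength is not too small compared with the block size, no exceptional set is needed.

\begin{theorem}\label{thm:large}
Let $0<\eps<1/2$, and let $t$ be sufficiently large in terms of $\eps$. Every $t$-$(v,k,\lambda)$ design with $k \leq \exp((\ln t)^{3/2-\eps})$ has $s > (1-\eps)t$.
\end{theorem}

The Fisher type bound, which is $v^{t/2}$ up to lower order factors, also turns out to lose a factor of two in the exponent for most parameters. Let $\mu=\mu(t,v,k)$ be the least positive integer such that $|k-av/\mu|<t$ for some integer $a$. Since $t \leq k \leq v-t$, we have $\mu \geq 2$.

\begin{theorem}\label{thm:size}
For every $\eps>0$, there are $t_0,c>0$ and a set $\mathcal E$ of upper density at most $\eps$ with the following property. If $v \notin \mathcal E$ and $t_0 \leq t \leq v^c$, then every $t$-$(v,k,\lambda)$ design has
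\[
	b \geq v^{(1-1/\mu-\eps)t}.
\]
In particular, $b \geq v^{(2/3-\eps)t}$ unless $|v-2k|<2t$.
\end{theorem}

The exponent cannot exceed $t$, again because of Steiner systems. The special role of $v \approx 2k$ is already visible in Alltop's $4$-designs \cite{Alltop}, which have $v=2k+1$ and fewer than $2v^2$ blocks.

We have not been able to remove the exceptional sets. In particular, Theorem \ref{thm:main} does not imply the classification in \cite{Xiang}, and it does not prove the full conjecture of Ionin and Shrikhande.

\subsection{Intersection numbers and divisibility}

For a tight design, $v$, $k$ and $s$ determine the polynomial whose zeros are the intersection numbers. Bannai \cite{Bannai} studied the location of these zeros, and Xiang \cite{Xiang8,Xiang} used the integrality of the coefficients. When $t<2s$, the polynomial has $2s-t$ further free parameters, so neither description is available when $t$ is close to $s$.

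One consequence of integrality survives, because it involves only the leading coefficient. We show that
\begin{equation}\label{eq:key}
	v-h \ \text{ divides } \ \bigl(k(k-1)\cdots(k-h)\bigr)^2 \qquad \text{whenever } s \leq h<t.
\end{equation}
This follows from the classical moment equations for intersection numbers \cite{Mendelsohn}. For $t=3$ and $s=2$, a condition of this kind is familiar from the theory of quasi-symmetric designs \cite{SS}. The idea of opposing such divisibilities with information about primes is taken from \cite[Section 5]{Xiang}, where prime gaps are used.

\subsection{Strategy and organization}

Condition \eqref{eq:key} is proved in Section \ref{sec:div}. It says that all prime factors of $t-s$ consecutive integers near $v$ reappear in $k(k-1)\cdots(k-t+1)$. For a single integer, the Chinese remainder theorem often supplies such a $k$. We show in three ways that this is hard to arrange for several integers at once.

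Section \ref{sec:two} treats two consecutive integers $n$ and $n+1$ for fixed $t$. Typically, three prime factors of $n$ divide the same $k-i$. Then $k$ is given by the inverse of their product modulo the rest of $n$. A bound of Bourgain and Garaev \cite{BG} shows that this inverse is well distributed, so that $k$ is rarely in the right class modulo a small prime factor of $n+1$. This is the main part of the paper.

Section \ref{sec:primes} treats large $t$, using an equidistribution estimate of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}. Section \ref{sec:poly} covers the remaining range. There we show that the pairs $(i,j)$ for which $k-i$ and $v-j$ share a large prime lie on one algebraic curve. The argument is modelled on the determinant method of Bombieri and Pila \cite{BP}; see also Bergman \cite{Bergman} for an auxiliary polynomial bounding common divisors of binomial coefficients. The results are assembled in Section \ref{sec:proof}.

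\begin{notation}
We write $\ff{x}{n} := x(x-1)\cdots(x-n+1)$, $[a,b]_{\Z} := [a,b] \cap \Z$, $e(y) := e^{2\pi i y}$ and $\|y\| := \dist(y,\Z)$. The product of the primes dividing $n$ is $\rad(n)$, and $\val_p$ is the $p$-adic valuation. In a fraction with denominator $q$, or in a congruence modulo $q$, the symbol $\overline{x}$ denotes the inverse of $x$ modulo $q$. Sums involving $\overline{x}$ are restricted to $x$ coprime to $q$.
\end{notation}

\section{A divisibility condition}\label{sec:div}

The following lemma is the only place where the intersection numbers are used directly.

\begin{lemma}\label{lem:div}
Suppose that a $t$-$(v,k,\lambda)$ design has $s$ intersection numbers, and let $h \in [s,t-1]_{\Z}$. Then $v-h$ divides $(\ff{k}{h+1})^2$. In particular, every prime factor of $v-h$ divides $\ff{k}{t}$.
\end{lemma}

\begin{proof}
Fix a block $B_0$. For $j \leq t$, each $j$-subset lies in $b\,\ff{k}{j}/\ff{v}{j}$ blocks. Counting ordered $j$-tuples of distinct points of $B_0$ gives
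\begin{equation}\label{eq:moments}
	\sum_{B} \ff{|B \cap B_0|}{j} = b\,\frac{(\ff{k}{j})^2}{\ff{v}{j}} \qquad (0 \leq j \leq t).
\end{equation}
Let $x_1,\dots,x_s$ be the intersection numbers, and write
\[
	(z-k)^{h+1-s}\prod_{i=1}^s (z-x_i) = \sum_{j=0}^{h+1} c_j \ff{z}{j}.
\]
The $c_j$ are integers, and $c_{h+1}=1$. The left side vanishes at $z=|B \cap B_0|$ for every block $B$, so \eqref{eq:moments} gives
\[
	\sum_{j=0}^{h+1} c_j \frac{(\ff{k}{j})^2}{\ff{v}{j}} = 0.
\]
After multiplication by $\ff{v}{h}$, the terms with $j \leq h$ are integers. Hence so is the last term, which is $(\ff{k}{h+1})^2/(v-h)$.
\end{proof}

\section{Two consecutive integers}\label{sec:two}

This section proves the arithmetic statement behind Theorem \ref{thm:main}\ref{itm:fixed}.

\begin{theorem}\label{thm:two}
Fix $t \geq 2$. For almost all $n$, there is no integer $k$ with $t \leq k<n$ such that every prime factor of $n(n+1)$ divides $\ff{k}{t}$.
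\end{theorem}

\subsection{A trilinear Kloosterman sum}

We use the following refinement of an estimate of Karatsuba.

\begin{theorem}[Bourgain--Garaev {\cite[Theorem 3]{BG}}]\label{thm:BG}
Let $\ell_1,\ell_2,M_1,M_2$ be positive integers, let $\gcd(a,q)=1$, and let $|\alpha(x)|,|\beta(y)| \leq 1$. Then
\[
	\Bigl|\sum_{x \leq M_1}\sum_{y \leq M_2} \alpha(x)\beta(y)\, e\Bigl(\frac{a\,\overline{xy}}{q}\Bigr)\Bigr|
	\ll (\ln q)^{O(1)} M_1M_2 \prod_{j=1}^2 \Bigl(\frac{M_j^{\ell_j-1}}{q^{1/2}}+\frac{q^{1/2}}{M_j^{\ell_j}}\Bigr)^{1/(2\ell_1\ell_2)},
\]
where the implied constants depend only on $\ell_1$ and $\ell_2$.
\end{theorem}

This bound is trivial when $q^{1/2}$ is close to a power of $M_1$ and to a power of $M_2$. In our application the modulus depends on $k$, so we cannot avoid this coincidence. A third, much shorter variable removes it.

\begin{lemma}\label{lem:tri}
Let $0<\delta<1$ and $X \geq 4$. Let $N_j=X^{\theta_j}$, for $j=1,2,3$, be integers with $\theta_j \geq \delta$ and $\theta_3 \leq \theta_1^2/2$. Put $N:=N_1N_2N_3$. If $N \leq q \leq 2X$, $\gcd(a,q)=1$ and $|\alpha_j(x)| \leq 1$, then
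\[
	\Bigl|\sum_{x_1 \leq N_1}\sum_{x_2 \leq N_2}\sum_{x_3 \leq N_3} \alpha_1(x_1)\alpha_2(x_2)\alpha_3(x_3)\, e\Bigl(\frac{a\,\overline{x_1x_2x_3}}{q}\Bigr)\Bigr| \ll_\delta N X^{-\delta^3/20}.
\]
\end{lemma}

\begin{proof}
Write $q^{1/2}=X^\omega$, so that $3\delta/2 \leq \omega \leq 3/4$. For $M=X^\theta$ with $\theta \geq \delta$, the choice $\ell:=\lceil \omega/\theta \rceil \leq 2/\delta$ gives
\begin{equation}\label{eq:factor}
	\frac{M^{\ell-1}}{q^{1/2}}+\frac{q^{1/2}}{M^{\ell}} \leq 2X^{-\dist(\omega,\theta\Z)}.
\end{equation}

We claim that $\dist(\omega,\theta\Z) \geq \delta/2$ for $\theta=\theta_1$ or for $\theta=\theta_1+\theta_3$. Suppose that $|\omega-r\theta_1|<\delta/2$ for some integer $r$. Then $1 \leq r \leq 1/\theta_1$, hence $\delta \leq r\theta_3 \leq \theta_1/2$. Therefore,
\[
	\frac{\delta}{2} < r(\theta_1+\theta_3)-\omega < \frac{\theta_1}{2}+\frac{\delta}{2} \leq (\theta_1+\theta_3)-\frac{\delta}{2},
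\]
which proves the claim.

If the claim holds for $\theta=\theta_1$, fix $x_3$ and apply Theorem \ref{thm:BG} to the variables $x_1$ and $x_2$. Otherwise, apply it to the variables $x_1x_3 \leq N_1N_3$ and $x_2$; the coefficients of the first variable are $X^{o(1)}$ by the divisor bound. In both cases, choose $\ell_1,\ell_2$ as in \eqref{eq:factor}. One of the two brackets in Theorem \ref{thm:BG} is at most $2X^{-\delta/2}$, the other is at most $2$, and $2\ell_1\ell_2 \leq 8/\delta^2$. The sum is thus at most $NX^{-\delta^3/16+o(1)}$.
\end{proof}

\subsection{Typical integers}

Fix $t \geq 2$ and $0<\eta<1/10$, and let $X$ be large in terms of $t$ and $\eta$. Define
\[
	\beta_1 := \frac{\eta}{4}, \qquad \beta_{j+1} := \frac{(\eta\beta_j)^2}{4}, \qquad \delta := \eta\beta_{2t+1}, \qquad \rho := \frac{\delta^3}{40}.
\]
Call an integer $n \in (X,2X]$ {\em typical} if it satisfies the following conditions.
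\begin{enumerate}[label=(T\arabic*)]
	\item\label{T1} $n+1$ has a prime factor in $(X^{3\eta},X]$.
	\item\label{T2} $n+1$ has a prime factor in $(X^{\eta\rho},X^{\rho}]$.
	\item\label{T3} $n$ has a prime factor in $(X^{\eta\beta_j},X^{\beta_j}]$ for each $j \in [1,2t+1]_{\Z}$.
	\item\label{T4} $n/\rad(n) \leq \ln X$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
All but $O(t\eta X)$ integers in $(X,2X]$ are typical, with an absolute implied constant.
\end{lemma}

\begin{proof}
For fixed $0<\alpha<\beta \leq 1$ and large $X$, the upper bound sieve \cite[Theorem 2.2]{HR} shows that $O(\alpha X/\beta)$ integers up to $2X+1$ have no prime factor in $(X^\alpha,X^\beta]$. This deals with \ref{T1}, \ref{T2} and \ref{T3}. If \ref{T4} fails, then $n$ has a powerful divisor exceeding $\ln X$. There are $O(X/\sqrt{\ln X})$ such $n$.
\end{proof}

Call $k$ {\em admissible} for $n$ if $t \leq k<n$ and every prime factor of $n(n+1)$ divides $\ff{k}{t}$. Condition \ref{T1} ensures that the moduli in our exponential sums are large.

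\begin{lemma}\label{lem:modulus}
If $n$ is typical and $k$ is admissible for $n$, then $n/\gcd(n,k-i)>X^{2\eta}$ for every $i \in [0,t-1]_{\Z}$.
\end{lemma}

\begin{proof}
Write $(k-i)/n=a/q$ in lowest terms, so that $0<a<q$ and $q=n/\gcd(n,k-i)$. Let $P>X^{3\eta}$ be a prime factor of $n+1$. Then $k \equiv i' \pmod P$ for some $i' \in [0,t-1]_{\Z}$. Reducing $q(k-i)=an$ modulo $P$ shows that $P$ divides $q(i'-i)+a$. This integer is nonzero, and its absolute value is less than $tq$. Hence $q>X^{3\eta}/t \geq X^{2\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Since $\eta$ is arbitrary, Lemma \ref{lem:typical} reduces the theorem to showing that only $o(X)$ typical integers have an admissible $k$. From now on, implied constants may depend on $t$ and $\eta$.

\smallskip
\noindent{\bf Step 1}: {\em Parametrization.}
Let $n$ be typical, and let $k$ be admissible for $n$. The $2t+1$ primes in \ref{T3} lie in disjoint intervals, and each of them divides one of $k,k-1,\dots,k-t+1$. Hence three of them, say $x_1>x_2>x_3$, divide the same $k-i$. Put $x:=x_1x_2x_3$, and write
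\[
	n=xm, \qquad k-i=xa, \qquad 0<a<m.
\]
By \ref{T4}, $\gcd(x,m)=1$ and $m/\rad(m) \leq \ln X$. Let $u$ be the residue class of $k-i$ modulo $m$. Then
\begin{equation}\label{eq:a}
	a \text{ is the least nonnegative residue of } u\,\overline{x} \text{ modulo } m.
\end{equation}
Since $\gcd(u,m)=\gcd(a,m)$, Lemma \ref{lem:modulus} gives
\begin{equation}\label{eq:u}
	\frac{m}{\gcd(u,m)} > X^{2\eta}.
\end{equation}
Modulo each prime factor of $m$, there are at most $t$ possibilities for $k$. The number of prime factors of $m$ is $o(\ln X)$, and $m/\rad(m) \leq \ln X$. So, given $m$ and $i$, the class $u$ belongs to a set of size $X^{o(1)}$.

Let $p \in (X^{\eta\rho},X^\rho]$ be a prime factor of $n+1$, and let $k \equiv i' \pmod p$ with $i' \in [0,t-1]_{\Z}$. Then $xm \equiv -1$ and $xa \equiv i'-i$ modulo $p$. Equivalently,
\begin{equation}\label{eq:cong}
	xm \equiv -1 \pmod p, \qquad a \equiv (i-i')m \pmod p.
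\end{equation}

Finally, let $N_j=X^{\theta_j}$ be the power of two with $N_j/2<x_j \leq N_j$, and put $N:=N_1N_2N_3$. The choice of the $\beta_j$ gives
\begin{equation}\label{eq:sizes}
	\theta_j \geq \delta, \qquad \theta_3 \leq \theta_1^2/2, \qquad N \leq X^\eta, \qquad m \leq \min\{2X,16X/N\}.
\end{equation}

\smallskip
\noindent{\bf Step 2}: {\em Counting the triples.}
Fix $i,i',N_1,N_2,N_3,m,u$ and a prime $p \leq X^\rho$ not dividing $m$, subject to \eqref{eq:u} and \eqref{eq:sizes}. Let $T$ be the number of triples of positive integers $x_j \leq N_j$ such that $x=x_1x_2x_3$ is coprime to $m$ and \eqref{eq:cong} holds, with $a$ defined by \eqref{eq:a}. We claim that
\begin{equation}\label{eq:T}
	T \ll N/p^2.
\end{equation}

Let $c \in [0,p-1]_{\Z}$ be the residue of $(i-i')m$ modulo $p$. For a triple counted by $T$, we have $a=c+pa'$ with $0 \leq a'<m/p$, and $a' \equiv \overline{p}(u\,\overline{x}-c) \pmod m$. Hence the point
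\[
	y(x) := \frac{\overline{p}\,(u\,\overline{x}-c)}{m}-\frac{1}{2p}
\]
satisfies $\|y(x)\| \leq 1/(2p)$. The Fej\'er kernel $\sum_{|h|<p}(1-|h|/p)e(hy)$ is nonnegative, and it is at least $4p/\pi^2$ when $\|y\| \leq 1/(2p)$. Therefore,
\[
	T \leq \frac{3}{p}\sum_{|h|<p}|S_h|, \qquad \text{where} \quad S_h := \sum_{\substack{x_j \leq N_j,\ \gcd(x,m)=1 \\ xm \equiv -1 \ (\mathrm{mod}\ p)}} e\Bigl(\frac{hu\,\overline{p}\,\overline{x}}{m}\Bigr).
\]
Given $x_2$ and $x_3$, the congruence leaves at most one class modulo $p$ for $x_1$. Since $p \leq N_1$, we get $S_0 \leq 2N/p$.

Now let $0<|h|<p$. In lowest terms, $hu\,\overline{p}/m$ has denominator $q=m/\gcd(hu,m)$. By \eqref{eq:u} and \eqref{eq:sizes},
\[
	N \leq X^\eta \leq X^{2\eta}/p < q \leq 2X.
\]
The indicator of $xm \equiv -1 \pmod p$ is the average of $\chi(-m)\chi(x_1)\chi(x_2)\chi(x_3)$ over the Dirichlet characters $\chi$ modulo $p$. Apply Lemma \ref{lem:tri} for each $\chi$, with $\alpha_j$ equal to $\chi$ on the integers coprime to $m$ and zero elsewhere. This gives $S_h \ll NX^{-2\rho} \leq N/p^2$, and \eqref{eq:T} follows.

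\smallskip
\noindent{\bf Step 3}: {\em Summation.}
The integer $n=xm$ is determined by $m$ and the triple. There are $O((\ln X)^3)$ choices for $i,i',N_1,N_2,N_3$. For each of them, there are $O(X/N)$ choices for $m$, and then $X^{o(1)}$ choices for $u$. By \eqref{eq:T}, the number of typical integers with an admissible $k$ is at most
\[
	X^{1+o(1)}\sum_{p>X^{\eta\rho}}\frac{1}{p^2} \leq X^{1-\eta\rho+o(1)} = o(X). \qed
\]

\section{Primes comparable with $t$}\label{sec:primes}

When $t$ is large compared with $\ln v$, a single prime of size about $t$ contradicts Lemma \ref{lem:div}. We find it with the following special case of the equidistribution estimate in \cite[Section 1.3]{MRSTT}.

\begin{theorem}[Matom\"aki--Radziwi{\l}{\l}--Shao--Tao--Ter\"av\"ainen]\label{thm:MRSTT}
Let $\eps>0$, let $W$ be a smooth $\Z^2$-periodic function on $\R^2$, and let $P \geq 2$. If $M,N$ are real numbers with $|M|,|N| \leq \exp((\ln P)^{3/2-\eps})$, then
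\[
	\sum_{\text{prime } p \in [P,2P]} W\Bigl(\frac{N}{p},\frac{M}{p}\Bigr) = \int_P^{2P} W\Bigl(\frac{N}{z},\frac{M}{z}\Bigr)\frac{dz}{\ln z} + O_{\eps,W}\Bigl(\frac{P}{(\ln P)^2}\Bigr).
\]
\end{theorem}

\begin{proposition}\label{prop:prime}
Let $0<\eps<1/2$, and let $t$ be sufficiently large in terms of $\eps$. If $t \leq k \leq v/2$ and $v \leq \exp((\ln t)^{3/2-\eps})$, then there is an integer $h$ with $(1-\eps)t<h<t$ such that $v-h$ has a prime factor not dividing $\ff{k}{t}$.
\end{proposition}

\begin{proof}
If $v \leq 2000t$, the prime number theorem gives a prime in $(v-t,v-(1-\eps)t)$. It exceeds $v-t \geq k$, so it does not divide $\ff{k}{t}$.

Assume that $v>2000t$. Put $N:=v-t+\eps t/2$, $\kappa:=k/N \leq 3/5$ and $\delta:=\eps/1000$. Choose a smooth $1$-periodic function $W_1$ with values in $[0,1]$ that equals $1$ for $\|y\| \leq \delta/2$ and $0$ for $\|y\| \geq \delta$. We define $P$ and a second such function $W_2$ in two cases.
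\begin{enumerate}[label=(\alph*)]
	\item\label{itm:a} If $k \leq 100t$, let $P:=200t$ and $W_2:=1$.
	\item\label{itm:b} If $k>100t$, let $P:=10t$, and let $W_2$ equal $1$ for $\|y\| \geq 1/6$ and $0$ for $\|y\| \leq 1/10$.
\end{enumerate}

Suppose that a prime $p \in [P,2P]$ satisfies $W_1(N/p)W_2(k/p)>0$. Then some multiple of $p$ is within $\delta p<\eps t/2$ of $N$, so $p$ divides $v-h$ for some $h$ in the required range. Moreover, $p \nmid \ff{k}{t}$: in case \ref{itm:a} because $p>k$, and in case \ref{itm:b} because $\dist(k,p\Z)>p/10 \geq t$. It remains to find such a prime.

Call an integer $r \in [N/(2P)+1,N/P-1]$ {\em good} if we are in case \ref{itm:a}, or if $\|\kappa r\| \geq 1/5$. We claim that there are at least $N/(20P)$ good integers. In case \ref{itm:a}, this follows from $N/P>9$. In case \ref{itm:b}, we have $k/(2P)>5$, and $\kappa r$ is allowed to range over an interval of length at least $k/(2P)-6/5$. This interval contains at least $k/(2P)-16/5 \geq 0.18\,k/P$ intervals $[a,a+1]$ with $a \in \Z$. Each $[a+1/5,a+4/5]$ contains at least $\lfloor 3/(5\kappa) \rfloor \geq 3/(10\kappa)$ multiples of $\kappa$. The total is at least $0.054\,N/P$, as claimed.

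If $r$ is good and $|y-r| \leq \delta/2$, then $W_1(y)W_2(\kappa y)=1$. Substituting $y=N/z$,
\[
	\int_P^{2P} W_1\Bigl(\frac{N}{z}\Bigr)W_2\Bigl(\frac{k}{z}\Bigr)\frac{dz}{\ln z}
	\geq \frac{P^2}{N\ln(2P)}\int_{N/(2P)}^{N/P} W_1(y)W_2(\kappa y)\,dy
	\geq \frac{\delta P}{20\ln(2P)}.
\]
For large $t$, this exceeds the error term in Theorem \ref{thm:MRSTT}, so the required prime exists.
\end{proof}

\section{Common prime factors of $\ff{v}{t}$ and $\ff{k}{t}$}\label{sec:poly}

This section handles the range in which $t$ is large but at most a small power of $v$. We show that $\ff{v}{t}$ and $\ff{k}{t}$ share few large primes, and that small primes contribute little to $\ff{v}{t}$ for most $v$. Throughout, $2 \leq t \leq k \leq v-t$, $\mu=\mu(t,v,k)$, and $I$ is a set of consecutive integers in $[0,t-1]_{\Z}$.

\subsection{Large primes}

\begin{lemma}\label{lem:curve}
For every $0<\delta<1$, there is a constant $C$ with the following property. If $v \geq t^C$, then the number of $j \in I$ such that $v-j$ and $\ff{k}{t}$ have a common prime factor exceeding $v^\delta$ is at most $|I|/\mu+Ct^{2/3}$.
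\end{lemma}

\begin{proof}
The constants $C_1,C_2$ below depend only on $\delta$, and we take $C$ sufficiently large in terms of them. In particular, $v^\delta \geq t$. Let $\mathcal P$ be the set of pairs $(i,j) \in [0,t-1]_{\Z}^2$ such that $k-i$ and $v-j$ have a common prime factor $p_{ij}>v^\delta$. Since $p_{ij}>t$, different pairs have different primes. For every polynomial $F \in \Z[Y,Z]$,
\begin{equation}\label{eq:transfer}
	F(k,v) \equiv F(i,j) \pmod{p_{ij}} \qquad \text{for all } (i,j) \in \mathcal P.
\end{equation}

Let $D:=\lceil 4/\delta \rceil$ and $M:=D(D+3)/2$, so that $\delta M \geq D+1$. We may assume that $|\mathcal P| \geq M$. There are $M+1$ monomials of degree at most $D$. By Cramer's rule, some nonzero $F \in \Z[Y,Z]$ of degree at most $D$, with coefficients bounded by $t^{C_1}$, vanishes at $M$ chosen points of $\mathcal P$. By \eqref{eq:transfer}, $F(k,v)$ is divisible by a product of primes exceeding $v^{\delta M} \geq v^{D+1}$. On the other hand, $|F(k,v)| \leq (M+1)t^{C_1}v^D \leq v^{D+1}$. Hence $F(k,v)=0$.

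Let $G \in \Z[Y,Z]$ be an irreducible factor of $F$ with $G(k,v)=0$. By Gelfond's inequality \cite[Lemma 1.6.11]{BGub}, its coefficients are $O_D(t^{C_1})$. So for every $(i,j) \in \mathcal P$, we have $|G(i,j)| \leq t^{C_2}<p_{ij}$, and \eqref{eq:transfer} gives $G(i,j)=0$. Thus all of $\mathcal P$ lies on the curve $G=0$.

Suppose that $\deg G \geq 2$. If $G$ is absolutely irreducible, then the theorem of Bombieri and Pila \cite{BP} bounds the number of its integer zeros in a square of side $t$ by $O_{D,\eps}(t^{1/\deg G+\eps})$. Otherwise, every integer zero lies on two conjugate components, so there are at most $D^2$ of them. In both cases, $|\mathcal P| \ll_D t^{2/3}$.

Suppose that $\deg G=1$. Then $\mathcal P$ lies on a line through $(k,v)$, so $(k-i)/(v-j)$ equals a fixed reduced fraction $a/m$ for all $(i,j) \in \mathcal P$. We have $0<a<m$, because $t \leq k \leq v-t$. Hence $|k-av/m|=|i-aj/m|<t$, and so $m \geq \mu$. Since $m$ divides $v-j$, at most $|I|/\mu+1$ values $j \in I$ occur.
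\end{proof}

\subsection{Small primes}

\begin{lemma}\label{lem:smooth}
Let $0<\eps<1$ and $\delta:=\eps^2/12$. There is a set $\mathcal E$ of upper density at most $\eps$ such that, for every $v \geq 4$ outside $\mathcal E$ and every $t \leq v/2$, the largest divisor of $\ff{v}{t}$ with no prime factor exceeding $v^\delta$ is at most $v^{\eps t/3}$.
\end{lemma}

\begin{proof}
For $n \geq 2$, let
\[
	\sigma(n) := \frac{1}{\ln n}\sum_{\text{prime } p \leq n^{2\delta}} \val_p(n)\ln p \in [0,1].
\]
By Mertens' theorem,
\[
	\sum_{2 \leq n \leq X}\sigma(n) \leq \sqrt{X}+\frac{2X}{\ln X}\sum_{\text{prime } p \leq X^{2\delta}}\frac{\ln p}{p-1} = (4\delta+o(1))X.
\]
Let $\mathcal E$ be the set of $v \geq 4$ such that the average of $\sigma$ over $[v-t+1,v]_{\Z}$ exceeds $\eps/3$ for some $t \leq v/2$. Take the largest element of $\mathcal E$ up to $X$ together with such an interval, then the largest element to the left of that interval, and so on. This covers $\mathcal E \cap [1,X]$ by disjoint intervals, whose total size is at most $(3/\eps)(4\delta+o(1))X=(\eps+o(1))X$.

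Let $v \notin \mathcal E$ and $j<t \leq v/2$. Then $v-j \geq \sqrt{v}$, so the primes $p \leq v^\delta$ contribute at most $v^{\sigma(v-j)}$ to $v-j$. Multiplying over $j$ gives the result.
\end{proof}

\begin{proposition}\label{prop:coprime}
For every $0<\eps<1$, there are $t_0,c>0$ and a set $\mathcal E$ of upper density at most $\eps$ with the following property. If $v \notin \mathcal E$ and $t_0 \leq t \leq v^c$, then $\prod_{j \in I}(v-j)$ has a divisor that is coprime to $\ff{k}{t}$ and is at least $v^{(1-1/\mu)|I|-\eps t}$.
\end{proposition}

\begin{proof}
Take $\delta$ and $\mathcal E$ from Lemma \ref{lem:smooth}. Take $C$ from Lemma \ref{lem:curve}, and put $c:=1/C$. Let $J \subseteq I$ be the set counted in Lemma \ref{lem:curve}. For large $t_0$, we have $|J| \leq |I|/\mu+\eps t/3$ and $2^t \leq v^{\eps t/3}$. Remove from $\prod_{j \in I \setminus J}(v-j)$ all prime factors up to $v^\delta$. The remaining integer is coprime to $\ff{k}{t}$, and it is at least
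\[
	(v/2)^{|I|-|J|}\,v^{-\eps t/3} \geq v^{(1-1/\mu)|I|-\eps t}. \qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first prove Theorem \ref{thm:large}, which is used for the largest strengths in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Suppose that $s \leq (1-\eps)t$. The complements of the blocks form a $t$-design with the same $s$, so we may assume that $k \leq v/2$. The distinct blocks cover all $t$-subsets, so there are at least $\binom{v}{t}/\binom{k}{t} \geq (v/k)^t$ of them. By \cite{RW}, there are at most $\binom{v}{s} \leq v^{(1-\eps)t}$. Hence
\[
	v \leq k^{1/\eps} \leq \exp\bigl((\ln t)^{3/2-\eps/2}\bigr).
\]
Proposition \ref{prop:prime}, applied with $\eps/2$, gives $h \in [s,t-1]_{\Z}$ such that $v-h$ has a prime factor not dividing $\ff{k}{t}$. This contradicts Lemma \ref{lem:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
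\ref{itm:fixed} Suppose that a $t$-$(v,k,\lambda)$ design has $s \leq t-2$, and put $n:=v-t+1$. Then $t \leq k<n$. By Lemma \ref{lem:div} with $h=t-1$ and $h=t-2$, every prime factor of $n(n+1)$ divides $\ff{k}{t}$. By Theorem \ref{thm:two}, such $n$ form a set of density zero.

\ref{itm:uniform} We may assume that $\eps<1/2$. Let $0<\eta<\eps/3$, and take $t_0$, $c$ and $\mathcal E$ from Proposition \ref{prop:coprime} applied with $\eta$. Enlarge $t_0$ so that, for all $t \geq t_0$, Theorem \ref{thm:large} applies and $t^{1/c} \leq \exp((\ln t)^{3/2-\eps})$. Consider a design on $v$ points with $s<(1-\eps)t-1$.

\smallskip
\noindent{\bf Case 1}: $t<t_0$.
Here $s \leq t-2$. By \ref{itm:fixed}, $v$ lies in a finite union of sets of density zero.

\smallskip
\noindent{\bf Case 2}: $t_0 \leq t \leq v^c$.
Let $I:=[s,t-1]_{\Z}$, so that $(1-1/\mu)|I|-\eta t \geq \eps t/2-\eta t>0$. If $v \notin \mathcal E$, then Proposition \ref{prop:coprime} gives a prime that divides $v-h$ for some $h \in I$ and does not divide $\ff{k}{t}$. This contradicts Lemma \ref{lem:div}. Hence $v \in \mathcal E$.

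\smallskip
\noindent{\bf Case 3}: $t \geq t_0$ and $t>v^c$.
Here $k<t^{1/c}$, which contradicts Theorem \ref{thm:large}.

\smallskip
Therefore, the set of $v$ admitting such a design has upper density at most $\eta$. This set does not depend on $\eta$, so it has density zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:IS}]
Suppose that $s \geq 3$ and $t \geq 2s-1$. If $t \leq 6$, then $s \leq t-2$, and Theorem \ref{thm:main}\ref{itm:fixed} applies. If $t \geq 7$, then $s \leq (t+1)/2<3t/4-1$, and Theorem \ref{thm:main}\ref{itm:uniform} applies with $\eps=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
We may assume that $\eps<1$. Since $b\,\ff{k}{t}=\lambda\,\ff{v}{t}$, every divisor of $\ff{v}{t}$ coprime to $\ff{k}{t}$ divides $b$. Apply Proposition \ref{prop:coprime} with $I=[0,t-1]_{\Z}$. For the last assertion, note that $\mu=2$ exactly when $|v-2k|<2t$.
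\end{proof}

\begin{remark}
To remove the exceptional sets by this method, one would have to bound $\prod_{i,j<t}\gcd(k-i,v-j)$ also when the integers $v-j$ have only small prime factors. Bounds of this type, away from finitely many curves, are predicted by Vojta's conjecture for blowups of the plane; see \cite{Silverman}. We do not know how to prove them.
\end{remark}

\end{document}
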